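\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gehn}{\mathfrak{g}_n}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Orb}{{\rm Orb}}
\newcommand{\hgt}{{\rm ht}\,}

\begin{document}

\title[Periods of periodic soliton cellular automata]{Periods of periodic soliton cellular automata: non-exceptional types and typical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bethe ansatz formula of Kuniba and Takenouchi is shown to give a period of every highest path whose time evolution exists, in all non-exceptional affine types. Exact periods and orbit sizes are obtained when the vacancy numbers are positive. For a random path of length $L$ of type $A^{(1)}_n$ $(n\ge2)$ or $D^{(1)}_n$, we prove that the period is $\exp((c+o(1))(\log L)^2)$ and determine $c$. Unlike in rank one, $c$ is positive even for carriers of fixed capacity, the cyclic shift excepted.
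\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The box-ball system \cite{TS} and its periodic version \cite{YT} are soliton cellular automata that arise from solvable vertex models at $q=0$. Kuniba and Takenouchi \cite{KT1} attached a periodic automaton to each non-exceptional affine Lie algebra $\gehn$. For $A^{(1)}_n$ they conjectured formulae for the dynamical period and the size of orbits, in terms of a matrix $F$ from the Bethe equation at $q=0$ \cite{KN}. See also \cite{KT2}.

For $A^{(1)}_1$ with equal box capacities such formulae are theorems \cite{YYT,KTT,KS,T}. For $A^{(1)}_n$ with unit capacities, Kuniba and Takagi \cite{KTa} derived refined versions from a conjectural inverse scattering scheme. Tropical curves offer another approach in type $A$ \cite{I}. As for the size of the period, Mada and Tokihiro \cite{MT} obtained an upper bound of the form $\exp(O((\log L)^2))$ for almost all $A^{(1)}_1$ paths of length $L$.

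This paper has two aims. The first is to prove the period formula for all non-exceptional $\gehn$ and all tensor products of Kirillov--Reshetikhin crystals. Theorem \ref{th:1} needs no condition on the vacancy numbers. When they are positive, Theorem \ref{th:2} gives the exact period and the orbit size.

The second aim is to evaluate the formula on a typical path. This is an arithmetic problem, and the answer in higher rank differs from that in rank one. For $A^{(1)}_1$ the period under the evolution $T_l$ with carrier capacity $l$ is at most $L^{2l}$ \cite{KT1,KTT}. Compare this with the following $A^{(1)}_2$ data from \cite{KT1}, where $L=21$ and the configuration is $((43111),(4))$:
\begin{center}
\begin{tabular}{c|cccc}
$l$ & 1 & 2 & 3 & 4\\ \hline
period & $21$ & $6\cdot137$ & $7\cdot137$ & $21\cdot137$
\end{tabular}
\end{center}
The vacancy numbers are $12,6,5,2$, and $\det F=126\cdot137$. Thus a large prime factor of $\det F$ enters the period already at $l=2$.

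Theorem \ref{th:3} shows that long periods at small capacity are the rule. For example, let the letters $1,2,3$ be drawn independently with probabilities $\mu_1>\mu_2>\mu_3>0$, and set $\theta_a=1/\log(\mu_a/\mu_{a+1})$. The logarithms of the following quantities, divided by $(\log L)^2$, converge in probability:
\begin{center}
\begin{tabular}{l|c}
quantity & limit\\ \hline
period under $T_l$, $l\ge2$ fixed & $2\min(\theta_1,\theta_2)$\\
period under $T_\infty$ & $\theta_1+\min(\theta_1,\theta_2)$\\
size of the orbit under all evolutions & $\theta_1+\theta_2$
\end{tabular}
\end{center}
The theorem covers $A^{(1)}_n$ $(n\ge2)$ and $D^{(1)}_n$, every Kirillov--Reshetikhin carrier, and capacities growing with $L$. It also shows that the `generic' case of the period conjecture has probability tending to one.

The quasi-periodic riggings and slides used below come from \cite{KTT,KTa}. Our proof of Theorem \ref{th:1} builds out of them a carrier that returns the path to itself. For Theorem \ref{th:3} we turn the equation $Fx=h$ into a symplectic recursion and bound the period below by the height of a rational Lagrangian subspace.

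Section \ref{sec:2} recalls the automata and the rigged configuration bijection. Sections \ref{sec:3} and \ref{sec:4} prove the period and orbit formulae. Section \ref{sec:5} states the asymptotic law and studies random configurations. Section \ref{sec:6} completes its proof.

\section{Periodic $\gehn$ automaton and rigged configurations}\label{sec:2}

Let $\gehn$ be one of $A^{(1)}_n$, $B^{(1)}_n$, $C^{(1)}_n$, $D^{(1)}_n$, $A^{(2)}_{2n-1}$, $A^{(2)}_{2n}$, $D^{(2)}_{n+1}$. Its Kirillov--Reshetikhin crystals are denoted by $B^{a,j}$ $(1\le a\le n,\ j\ge1)$, and $B_l=B^{1,l}$. The letters $B,V$ stand for finite tensor products of them, and $u_B\in B$ is the product of the elements of maximal weight. A path $p\in B$ is {\em highest} if $\tilde e_ip=0$ for $1\le i\le n$. We use Kashiwara's tensor product rule, so a left factor of a highest path is highest. The combinatorial $R$ is written $\simeq$.

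A {\em carrier} for $p\in B$ is an element $v\in V$ with $v\ot p\simeq p'\ot v$ for some $p'$. If carriers exist and all give the same $p'$, we say that $T_V(p)=p'$ exists. Put $T^{(r)}_l=T_{B^{r,l}}$ and $T_l=T^{(1)}_l$. If every composition of the $T^{(r)}_l$ exists on $p$, then $p$ is {\em cyclic}, and the resulting paths form $\Orb(p)$.

On $B=B_{l_1}\ot\cdots\ot B_{l_L}$ the periodic $\gehn$ automaton is the weight preserving map
\begin{equation}\label{tinf}
T_\infty=\sigma_BS_{i_d}\cdots S_{i_1}.
\end{equation}
Here the $S_i$ are Weyl group operators, and the diagram automorphism $\sigma_B$ and the indices $i_k$ are those of \cite[Table 1]{KT1}. We need two facts from \cite{HKT}. First, $\varphi_{i_k}=0<\varepsilon_{i_k}$ on $S_{i_{k-1}}\cdots S_{i_1}u_{B_l}$. Second, for any such $B$ and $l$ large enough,
\begin{equation}\label{fact}
u_{B_l}\ot b\simeq\sigma_B\tilde e^{\max}_{i_d}\cdots\tilde e^{\max}_{i_1}(b)\ot v'\qquad(b\in B)
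\end{equation}
for some $v'\in B_l$.

Let $\nu_{ak}$ count the factors $B^{a,k}$ of $B$. For a finitely supported vector $m=(m_{aj})$, the vacancy numbers are
\begin{equation}\label{vac}
P=h^B-Km,\quad h^B_{aj}=\sum_k\min(j,k)\nu_{ak},\quad
K_{aj,bk}=\frac{(\alpha_a|\alpha_b)}{t^\vee_a}\min(t_bj,t_ak).
\end{equation}
The simple roots and the positive integers $t_a,t_a^\vee$ are those of the fermionic formula \cite{HKOTT}. The matrix $K$ is integral, and $(t_a^\vee K_{aj,bk})$ is symmetric and positive definite. In types $A^{(1)}_n$ and $D^{(1)}_n$ one has $K_{aj,bk}=C_{ab}\min(j,k)$, with $C$ the classical Cartan matrix. We write $a\sim b$ for adjacent nodes.

Put $H=\{(a,j)\mid m_{aj}>0\}$. A nonnegative integer vector $m$ is a {\em configuration} if $P\ge0$ on $H$. With $P_{a0}=0$, the function $j\mapsto P_{aj}$ is bounded, and it is concave wherever $m_{aj}=0$. Hence a configuration has $P\ge0$ everywhere.

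A {\em rigged configuration} consists of $m_{aj}$ strings of color $a$ and length $j$, each with an integer rigging $J\in[0,P_{aj}]$. The corigging is $P_{aj}-J$. A string is {\em singular} if its corigging is $0$.

There is a bijection $\Phi$ from the highest paths in $B$ to the rigged configurations, which is invariant under the combinatorial $R$ and sends $u_B$ to the empty one \cite{KSS,OSSS,OSS}. We recall the form of its algorithm.

In types $A^{(1)}_n$ and $D^{(1)}_n$, $\Phi^{-1}$ removes the factors from right to left. Each factor $B^{a,j}$ is removed by a fixed sequence of operations of the following kinds.
\begin{itemize}
\item The last factor is split, and possibly some singular strings of length $1$ are added.
\item All lengths, riggings and vacancy numbers are doubled, or this is undone. This occurs for spin columns.
\item A last factor $B^{1,1}$ is removed. Singular strings are selected in the order of colors $1,\ldots,n$ for $A^{(1)}_n$, and $1,\ldots,n-2,\{n-1,n\},n-2,\ldots,1$ for $D^{(1)}_n$. Each is the shortest unselected one that is at least as long as those of the earlier stages. The place where the search stops determines the letter. The selected strings are shortened by one and made singular, and the other riggings are kept.
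\end{itemize}
In the other types $\Phi$ is a restriction of the bijection for $A^{(1)}_{2n-1}$ or $D^{(1)}_{n+1}$ \cite{OSS}. Paths are embedded factor by factor. Each string is replaced by one or two strings, with lengths rescaled by a constant depending on the color, and likewise for riggings and vacancy numbers together. It is therefore enough to prove the next two lemmas for $A^{(1)}_n$ and $D^{(1)}_n$.

\begin{lemma}\label{loc}
For each $V$ there is a constant $c_V$ such that the following holds for every highest path $p\ot v$ with $v\in V$.
\begin{enumerate}
\item[(i)] $v$ is determined by the colors, lengths and coriggings of the strings of $\Phi(p\ot v)$ with corigging at most $c_V$.
\item[(ii)] $\Phi(p\ot v)$ and $\Phi(p)$ differ only in strings of corigging at most $c_V$. Their vacancy numbers differ by at most $c_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing $V$ takes a fixed number of operations. Apart from rescaling, each touches boundedly many strings, all singular, and leaves them singular. It changes the vacancy numbers by bounded amounts, determined by the colors and lengths of those strings. So a string of large corigging never becomes singular and plays no part.
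\end{proof}

The next lemma is known for products of the $B_l$ of type $A^{(1)}_n$ \cite[Appendix C]{KSY}. Write $P(p)$ for the vacancy numbers of $\Phi(p)$.

\begin{lemma}\label{cat}
For highest paths $p$ and $p'$, $\Phi(p\ot p')$ is the union of $\Phi(p)$ and $\Phi(p')$, with the riggings of the latter increased by $P(p)$. In particular $P(p\ot p')=P(p)+P(p')$.
\end{lemma}

\begin{proof}
Run the algorithm on this union and on $\Phi(p')$ in parallel. The strings of $p'$ have the same coriggings in both. Let $m,\nu,P$ be the current data of the second run. A string $(a,j)$ of $p$ can be singular only if $P_{aj}=0$. It suffices to prove the following claim, since the two runs can then make the same selections, and $\Phi(p)$ is left at the end.

{\em Suppose the second run searches color $a$ for a string of length at least $i$, and $P_{aj}=0$ for some $j\ge i$. Then it selects a string of length at most $j$.}

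Suppose not. We use
\begin{equation}\label{conv}
2P_{ak}-P_{a,k-1}-P_{a,k+1}=\nu_{ak}+\sum_{b\sim a}m_{bk}-2m_{ak}.
\end{equation}
If $P_{ak}=0$ with $i\le k\le j$, all strings $(a,k)$ are singular, so they must have been selected already. Hence $m_{ak}=0$ if $k>i$, and then (\ref{conv}) gives $P_{a,k-1}=0$. Descending from $j$, we reach $P_{ai}=0$.

Now $\nu_{ai}+\sum_{b\sim a}m_{bi}>0$, because of the preceding selection or the last factor $B^{1,1}$. So (\ref{conv}) forces $m_{ai}>0$. This is a contradiction on the first visit to color $a$.

On the second visit it means that $m_{ai}=1$ and that this string was selected on the first visit. All strings selected in between then have length $i$, and two of them have colors greater than $a$ and adjacent to $a$. Thus (\ref{conv}) gives $P_{a,i-1}=0$ and $\nu_{ai}=m_{a-1,i}=0$. The lower bound on the first visit was therefore at most $i-1$. By the case already proved, that visit selected a string of length at most $i-1$, a contradiction.
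\end{proof}

\section{Dynamical period}\label{sec:3}

Fix a configuration $m$ for $B$. Products of vectors are taken componentwise. Define a matrix with indices in $H$ by
\begin{equation}\label{F}
F_{aj,bk}=\delta_{ab}\delta_{jk}P_{aj}+K_{aj,bk}m_{bk}.
\end{equation}
Multiplying its rows by $t^\vee_am_{aj}$ makes it symmetric and positive definite, so $\det F>0$. Set
\begin{equation}\label{per}
x=F^{-1}h^V\in\Q^H,\qquad \cP_V(m)=\min\{N\ge1\mid Nx\in\Z^H\}.
\end{equation}
By Cramer's rule, $\cP_{B_l}(m)$ is the least common multiple proposed in \cite{KT1}. It is independent of $l$ once $l$ is at least the length of every string. We denote this value by $\cP_\infty(m)$.

\begin{theorem}\label{th:1}
Let $p\in B$ be a highest path with configuration $m$.
\begin{enumerate}
\item[(i)] If $T_V^k(p)$ exists for all $k\ge1$, the period of $p$ under $T_V$ divides $\cP_V(m)$.
\item[(ii)] If $B=B_{l_1}\ot\cdots\ot B_{l_L}$, the period of $p$ under $T_\infty$ divides $\cP_\infty(m)$.
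\end{enumerate}
\end{theorem}

Order the riggings of each $(a,j)\in H$ as $J_{aj,1}\le\cdots\le J_{aj,m_{aj}}$. Following \cite{KTT,KTa}, extend them to all $\alpha\in\Z$, and define the {\em slide} by $s\in\Z^H$, through
\begin{equation}\label{slide}
J_{aj,\alpha+m_{aj}}=J_{aj,\alpha}+P_{aj},\qquad
(s\cdot J)_{aj,\alpha}=J_{aj,\alpha+s_{aj}}+(Ks)_{aj}.
\end{equation}
We often drop the index $aj$. Note that $(m\xi)\cdot J=J+F\xi$ for $\xi\in\Z^H$. By Lemma \ref{cat}, $p^{\ot N}$ has the riggings $J_\alpha$, $1\le\alpha\le Nm$.

\begin{lemma}\label{car}
Let $p,p'\in B$ be highest paths with configuration $m$ and riggings $J,J'$. Suppose $J+h^V=s\cdot J'$ with $0\le s\le km$. Then there are $v\in V$ and $b\in B^{\ot k}$ such that
\[
v\ot p\simeq p'\ot v,\qquad u_V\ot p^{\ot k}\simeq b\ot v.
\]
\end{lemma}

\begin{proof}
The vector $s$ has vacancy numbers $h^V-Ks$ for $V$. Since $J_0=J_m-P\le0$, we have
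\[
J'_s=J_0+h^V-Ks\le h^V-Ks.
\]
So the $J'_\alpha$ with $1\le\alpha\le s$ are the riggings of a highest path $v\in V$. By Lemma \ref{cat}, both $v\ot p$ and $p'\ot v$ have the riggings $J'_\alpha$, $1\le\alpha\le s+m$. This proves the first relation.

The vector $km-s$ has vacancy numbers $kP+Ks$ for $B^{\ot k}$, and
\[
J_{km-s}+h^V=J'_{km}+Ks\le kP+Ks.
\]
So the $J_\alpha+h^V$ with $1\le\alpha\le km-s$ are the riggings of a highest path $b$. Both sides of the second relation have the riggings $J_\alpha+h^V$, $1\le\alpha\le km$.
\end{proof}

\begin{lemma}\label{pos}
The vector $x$ in (\ref{per}) is nonnegative.
\end{lemma}

\begin{proof}
By continuity we may treat $x=(F+\epsilon I)^{-1}h^V$ with $\epsilon>0$. Suppose $c=-\min x_{aj}>0$, and put $x'=x+c\ge0$. For all $a$ and $j\ge1$ set
\[
y=h^V+c(h^B+\epsilon)-K(mx'),\qquad y_{a0}=0.
\]
On $H$ we have $y=(P+\epsilon)x'$. The function $j\mapsto y_{aj}$ is bounded, positive where $m_{aj}x'_{aj}>0$, and concave elsewhere. If some $m_{aj}x'_{aj}$ is positive, it is therefore positive for all $j\ge1$. Otherwise $y_{aj}\ge c\epsilon$ directly. This contradicts $y_{aj}=0$ at a minimum of $x$.
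\end{proof}

\begin{lemma}\label{inf}
Let $p\in B_{l_1}\ot\cdots\ot B_{l_L}$ be highest, and let $l$ be at least the length of each of its strings. Moving $u_{B_l}^{\ot k}$ through $p^{\ot N}$ leaves a path that ends with $N-N_0$ copies of $T_\infty^k(p)$, where $N_0$ is independent of $N$.
\end{lemma}

\begin{proof}
The strings and riggings of $u_{B_l}^{\ot k}\ot p^{\ot N}\ot u_B^{\ot N'}$ do not depend on $l$. For large $N'$ they are also those of a path $\tilde p\in B^{\ot(N+N')}$, so the product is $\simeq\tilde p\ot u_{B_l}^{\ot k}$. Thus the outgoing path is independent of $l$, and we may compute it by (\ref{fact}).

If $\varepsilon_i(b)\ge\varphi_i(b)$, then $\tilde e_i^{\max}$ acts on $b'\ot b^{\ot N}$ as $S_i$ on all copies of $b$ after a bounded number. Indeed, consider the number of unmatched signs $+$ entering each copy. If $\varepsilon_i(b)>\varphi_i(b)$, it eventually equals $\varphi_i(b)$. If $\varepsilon_i(b)=\varphi_i(b)$, it is at least $\varepsilon_i(b)$ from the second copy on.

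The inequality $\varepsilon_i\ge\varphi_i$ holds at every step of (\ref{tinf}) on a path of dominant weight. For $\varphi_i-\varepsilon_i$ at that step is the pairing of the initial weight with a multiple of a fixed classical coroot. This pairing is negative on the weight of $u_{B_l}$, hence nonpositive on all dominant weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Put $N=\cP_V(m)$ and $s=Nmx$. Then $s\ge0$ and $J+Nh^V=s\cdot J$. Lemma \ref{car} gives a carrier $v=v_N\ot\cdots\ot v_1\in V^{\ot N}$ with $v\ot p\simeq p\ot v$. Passing its factors one at a time, we get $v_k\ot p_{k-1}\simeq p_k\ot v_k$ with $p_0=p_N=p$. Under the hypothesis of (i), $p_k=T_V^k(p)$.

For (ii), take $V=B_l$ with $l$ large. By the two relations in Lemma \ref{car}, $u_V^{\ot N}$ eventually leaves copies of $p$ behind when it moves through $p\ot p\ot\cdots$. Now apply Lemma \ref{inf}.
\end{proof}

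\section{Size of orbit}\label{sec:4}

Call $m$ {\em regular} if $P_{aj}>0$ for all $a$ and $j\ge1$. As in \cite{KTT,KTa}, the order of symmetry $\gamma_{aj}$ of a highest path is the largest divisor $\gamma$ of $m_{aj}$ such that $J_{\alpha+m/\gamma}=J_\alpha+P/\gamma$ for all $\alpha$.

\begin{theorem}\label{th:2}
Let $m$ be regular. Every highest path $p$ with configuration $m$ is cyclic. Its period under $T_V$ is the least $N\ge1$ with $N\gamma x\in\Z^H$, and
\begin{equation}\label{orb}
|\Orb(p)|=\frac{\det F}{\prod_H\gamma_{aj}},\qquad
\Bigl|\bigcup_p\Orb(p)\Bigr|=\det F\prod_{H}\frac1{m_{aj}}\binom{P_{aj}+m_{aj}-1}{m_{aj}-1},
\end{equation}
where the union is over all such $p$. For $B=B_{l_1}\ot\cdots\ot B_{l_L}$ and $l$ large, $T_\infty^k(p)=T_l^k(p)$ for all $k$.
\end{theorem}

\begin{proof}
Given $V$, choose $V'$ so that $u_{V'}\ot v$ is highest for all $v\in V$. Let $v_N$ be the result of moving $v$ through $p^{\ot N}$. In $\Phi(u_{V'}\ot v\ot p^{\ot N})$, the strings from the left of the last $k$ copies of $p$ have corigging at least $k$. By Lemma \ref{loc}(i), $v_N$ is therefore independent of $v$ and $N$ for large $N$. So $p$ has exactly one carrier $v^*$ in $V$, and every $v$ eventually becomes $v^*$.

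Applied to tensor products $V$, this shows that all compositions of time evolutions exist on $p$. They commute by the Yang--Baxter equation. Also $T_B(p)=p$, and Lemma \ref{inf} gives the last assertion.

For highest $p,p'$ with configuration $m$ we claim that
\begin{equation}\label{iff}
T_V(p)=p'\iff J+h^V=s\cdot J'\ \text{ for some }s\in\Z^H.
\end{equation}
For $\Leftarrow$, replace $V$ by $V\ot B^{\ot k}$ and $s$ by $s+km\ge0$, and use Lemma \ref{car}.

For $\Rightarrow$, there are $k$ and a highest $b\in B^{\ot k}$ such that
\[
u_V\ot p^{\ot N}\simeq b\ot p'^{\ot(N-k)}\ot v^*\qquad(N\ge k).
\]
By Lemma \ref{loc}(ii), $u_V\ot p^{\ot N}$ and $b\ot p'^{\ot(N-k)}$ have the same strings of rigging less than $N-2c_V$. Let $N\to\infty$. The configuration $m'$ of $b$ is then supported in $H$, and $J_{\alpha+m'}+h^V=J'_\alpha+P(b)$ for $\alpha\ge1$. With $s=km-m'$ we have $P(b)=kP+Ks$, which proves (\ref{iff}).

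Let $\cJ$ be the set of all families of nondecreasing integer sequences obeying the first relation in (\ref{slide}). By Theorem \ref{th:1} and commutativity, each $T_V$ has finite order on the orbits. Hence, by (\ref{iff}), $T_V(p)\mapsto J+h^V$ is a well-defined injection of $\bigcup_p\Orb(p)$ into $\cJ$ modulo slides.

It is also surjective. The second differences in $l$ of $h^{B^{r,l}}$ are the unit vectors up to sign, so the $h^V$ exhaust the finite group $\Z^H/F\Z^H$. Moreover, every element of $\cJ$ is a translate by $\Z^H$ of one with $J_1=0$, which is a rigging.

Now $J+h=s\cdot J$ holds exactly when $s=m\xi$ with $\gamma\xi\in\Z^H$ and $F\xi=h$. This gives the period and the first formula in (\ref{orb}). It also shows that slides act freely. Modulo the subgroup $m\Z^H$ of slides, an element of $\cJ$ is specified by $J_1\in\Z^H/F\Z^H$ and, for each $(a,j)$, by $m_{aj}$ nonnegative gaps with sum $P_{aj}$. Dividing their number by $\prod m_{aj}$ gives the second formula.
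\end{proof}

\section{Typical paths}\label{sec:5}

From now on $\gehn=A^{(1)}_n$ $(n\ge2)$ or $D^{(1)}_n$ $(n\ge4)$, and $B=B_1^{\ot L}$. Fix $\theta_1,\ldots,\theta_n>0$. Draw the letters of $p$ independently, giving the letter of weight $\varpi_1-\sum k_a\alpha_a$ a probability proportional to $\exp(-\sum k_a/\theta_a)$. We say {\em typically} for `with probability tending to $1$ as $L\to\infty$'.

Fix a color $r$. Let $l=l(L)\in\Z_{\ge1}\cup\{\infty\}$ satisfy $(r,l)\ne(1,1)$ and $l/\log L\to\kappa\in[0,\infty]$. The excluded evolution is the cyclic shift. By $T^{(r)}_\infty$ we mean $T^{(r)}_l$ with $l$ large. Put
\[
\theta'_a=\max_{b\sim a}\theta_b,\qquad \theta''_r=\max(\theta'_r,\kappa),\qquad\theta''_a=\theta'_a\quad(a\ne r).
\]

\begin{theorem}\label{th:3}
Typically $p$ is a cyclic shift of a highest path with regular configuration $m$ and all $\gamma_{aj}=1$. Its period under $T^{(r)}_l$ is then exactly $\cP=\cP_{B^{r,l}}(m)$. In probability,
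\begin{equation}\label{law}
\frac{\log\cP}{(\log L)^2}\to\sum_{a=1}^n\min(\theta_a,\theta''_a),\qquad
\frac{\log|\Orb(p)|}{(\log L)^2}\to\sum_{a=1}^n\theta_a.
\end{equation}
\end{theorem}

The case $(r,l)=(1,\infty)$ applies to (\ref{tinf}), since the $S_i$ commute with the cyclic shift \cite{HKT}. If all $\theta_a$ are equal, every $T^{(r)}_l$ other than the shift typically has period $|\Orb(p)|^{1-o(1)}$.

We first reduce to highest paths. There is a highest word $p_0$ with all $P_{aj}(p_0)\ge1$. Indeed, $C^{-1}$ has positive entries, so for a large multiple $L_0$ of $\det C$ there is a configuration of strings of length $1$ for $B_1^{\ot L_0}$ with all $P_{aj}=\det C$.

A word is highest exactly when all its initial segments have dominant weight. The mean weight of a letter is strictly dominant. By the law of large numbers, applied after a long initial run of copies of $p_0$, an infinite random word has only highest initial segments with positive probability.

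Call a position in the infinite word a {\em cut} if it is followed by $p_0$ and then by such a word. By the ergodic theorem, cuts almost surely have a fixed positive density. In particular, for large $k$ and $L$, one of the first $k$ cyclic shifts of $p$ is highest with probability close to $1$. Each shift has the same law as $p$. It is therefore enough to prove Theorem \ref{th:3} for $p$ conditioned to be highest, as we assume henceforth.

The weight of $p$ is $L\varpi_1-\sum jm_{aj}\alpha_a$. Hence $m$ has probability proportional to
\begin{equation}\label{W}
W(m)=\prod_{a,j}e^{-jm_{aj}/\theta_a}\binom{P_{aj}+m_{aj}}{m_{aj}},
\end{equation}
and the riggings are uniform given $m$. Such measures were studied by the thermodynamic Bethe ansatz in \cite{KLO}. We need local estimates, which we prove directly.

Fix a small $\epsilon>0$. Constants in $O(\cdot)$ are independent of $\epsilon$ for large $L$. Call $(a,j)$ {\em inner} if $j\le(1-\epsilon)\theta_a\log L$. With unit vectors $e_{aj}$ and $e_{a0}=0$, put
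\[
d_{aj}=2e_{aj}-e_{a,j-1}-e_{a,j+1},\qquad S=\lfloor L^{\epsilon/10}\rfloor.
\]
Adding $t\,d_{aj}$ to $m$ changes $P_{bk}$ by $-C_{ab}\delta_{jk}t$ and preserves the weight.

\begin{lemma}\label{dist}
Typically $m$ belongs to a set $\cG$ with the following properties.
\begin{enumerate}
\item[(i)] On $\cG$, all $P_{aj}\asymp L$ and $\sum jm_{aj}=O(L)$.
\item[(ii)] On $\cG$, $m_{aj}=0$ for $j>(1+\epsilon)\theta_a\log L$, and $m_{aj}\ge L^{\epsilon/2}$ for $j\le(1-\epsilon)\theta_a\log L+1$.
\item[(iii)] Choose a bounded number of inner indices, and let $t_{aj}$ be independent uniform integers in $[-S,S]$ for these indices. Every function $\psi\ge0$ supported on $\cG$ satisfies
\[
{\mathbb E}\,\psi(m)\le2\sup_{m^\circ}{\mathbb E}_t\,\psi\Bigl(m^\circ+\sum t_{aj}d_{aj}\Bigr),
\]
where $m^\circ$ runs over the configurations.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bounds in (i) follow from the weight. The conditioning event has probability bounded below. So the cuts typically divide $p$ into highest paths of length $o(L)$, among which $p_0$ occurs at least a constant times $L$ times. Lemma \ref{cat} gives the lower bound on $P$, and shows that all strings have length $o(L)$.

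Adding a string $(a,j)$ changes $P_{bk}$ by at most $2\min(j,k)$. Under (i) and for $j=o(L)$, these changes alter (\ref{W}) by a factor $\exp O(\sum km_{bk}/L)\asymp1$. Thus
\[
\frac{W(m+e_{aj})}{W(m)}\asymp\frac{Le^{-j/\theta_a}}{m_{aj}+1}.
\]
On the typical event just found, $m_{aj}\ge1$ therefore has probability $O(Le^{-j/\theta_a})$, and $m_{aj}\le k$ has probability $O((k+1)e^{j/\theta_a}/L)$. Summing over $j$ gives (ii).

Suppose $m$ satisfies (i) and (ii). Within distance $O(L^{\epsilon/4})$ of $m$, the second differences of $\log W$ along the inner $d_{aj}$ are $O(L^{-\epsilon/2})$. If a first difference at $m$ exceeds $L^{-\epsilon/8}$ in absolute value, then $\lfloor L^{\epsilon/4}\rfloor$ steps in one of the two directions multiply $W$ by at least $\exp(L^{\epsilon/8}-O(1))$. Translation is injective, so such $m$ have total probability $o(1)$. Remove them to obtain $\cG$.

For $m\in\cG$ and $|t_{aj}|\le S$ we now have $W(m)\le2W(m-\sum t_{aj}d_{aj})$. Multiply by $\psi(m)$, sum over $m$ and average over $t$ to get (iii).
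\end{proof}

We refer to an application of (iii) as {\em shifting} the chosen indices.

A block with symmetry $\gamma\ge2$ has at most $\binom{(P+m)/\gamma}{m/\gamma}\le\frac2P\binom{P+m}{m}$ riggings. There are $O(\sqrt L)$ divisors $\gamma$ and $O(\log L)$ blocks. So typically all $\gamma_{aj}=1$.

Put $\rho_{aj}=m_{aj}/P_{aj}$. Then $\det F/\prod_HP_{aj}=\det(I+\rho^{1/2}K\rho^{1/2})$, where $\rho$ is viewed as a diagonal matrix. This lies between $1$ and $\exp(\sum2j\rho_{aj})=O(1)$. Hence $\log\det F=(\sum\theta_a+O(\epsilon))(\log L)^2$ on $\cG$. By Theorem \ref{th:2}, only the first limit in (\ref{law}) remains to be proved.

\section{Period of a typical path}\label{sec:6}

We work on $\cG$. Replacing $l$ by $\min(l,\lceil2\max_a\theta_a\log L\rceil)$ changes neither $x$ nor the claimed limit, so we assume $l=O(\log L)$.

\subsection{The recursion and the upper bound}
Set $y=h^{B^{r,l}}-K(mx)$, so that $y=Px$ on $H$. Write $y(j)=(y_{aj})_a$ and $z(j)=C^{-1}(y(j+1)-y(j))$. With $R_j={\rm diag}(\rho_{1j},\ldots,\rho_{nj})$ and unit vectors $e_a\in\Z^n$, taking second differences gives
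\begin{equation}\label{rec}
y(j)=y(j-1)+Cz(j-1),\qquad z(j)=z(j-1)+R_jy(j)-\delta_{jl}C^{-1}e_r.
\end{equation}
The boundary conditions are $y(0)=0$ and $z(j)=0$ for large $j$. We call $j$ the level, $\rho$ the potential and the last term the source. The vacancy numbers $P(j)$ solve the same problem with source $-L\delta_{j1}C^{-1}e_1$. For them $z_a(j)=-\sum_{k>j}m_{ak}$ when $j\ge1$.

For $j>(1+\epsilon)\theta'_a\log L$ the colors adjacent to $a$ have no strings, and color $a$ decouples:
\begin{equation}\label{dec}
y_{a,j+1}-2y_{aj}+y_{a,j-1}=2\rho_{aj}y_{aj}-\delta_{ar}\delta_{jl}.
\end{equation}
Beyond the source, the eventually constant solutions are the multiples of $P_{aj}$. So $x_{aj}$ is independent of $j$ for $j>(1+\epsilon)\theta''_a\log L$. The number of distinct entries of $x$ is therefore at most $(\sum\min(\theta_a,\theta''_a)+O(\epsilon))\log L$.

Add up the columns of $F$ that belong to equal entries. The result has independent columns and integer entries of size $O(L)$, and $\cP$ divides each of its maximal minors. Hadamard's inequality gives
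\begin{equation}\label{upper}
\log\cP\le\Bigl(\sum_a\min(\theta_a,\theta''_a)+O(\epsilon)\Bigr)(\log L)^2.
\end{equation}

\subsection{Values of polynomials}
For the lower bound we must exclude large cancellations in Cramer's rule. We use a variant of the sieve of Ekedahl and Poonen \cite{E,Po}, which allows coefficients much larger than the range of the variables. Let $\|f\|$ be the largest absolute value of a coefficient of $f$, and put $\delta=\epsilon/20$.

\begin{lemma}\label{gcd}
Let $f_1,\ldots,f_k\in\Z[t_1,\ldots,t_d]$, where $k,d$ and the degrees are bounded and $\log\|f_i\|\le(\log L)^{O(1)}$. Let $t$ be uniform in $([-S,S]\cap\Z)^d$. Then, with probability $1-o(1)$ uniformly in the $f_i$,
\begin{enumerate}
\item[(i)] $|f_i(t)|\ge L^{-O(1)}\|f_i\|$;
\item[(ii)] $\gcd(f_1(t),\ldots,f_k(t))\le L^\delta$, provided the $f_i$ have no common factor but $\pm1$.
\end{enumerate}
\end{lemma}

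\begin{proof}
Let $d=1$. All but boundedly many $t$ are at distance at least $1$ from every complex root $\alpha$. For them $|t-\alpha|\ge\max(1,|\alpha|)/(1+|t|)$, which gives (i).

We prove (ii) for any fixed $\delta>0$. By Cramer's rule the ideal of the $f_i$ contains an integer $N\ne0$ with $\log|N|\le(\log L)^{O(1)}$. For a prime $\fp\mid N$, choose $f_i\not\equiv0\bmod\fp$. Its $\fp$-adic valuation at $t$ is $\sum v_\fp(t-\alpha)$, summed over its $\fp$-integral roots.

For each $\alpha$ and integer $e\ge0$, the integers $t$ with $v_\fp(t-\alpha)>e$ lie in one class modulo $\fp^{e+1}$. Discard those with $v_\fp(t-\alpha)>\lceil\log_2(2S+1)\rceil$ for some $\fp,\alpha$. There are only $(\log L)^{O(1)}$ of them. The mean of $\log\gcd$ over the others is
\[
O\Bigl(\sum_{\fp\mid N}\Bigl(\frac1{\fp-1}+\frac{\log L}S\Bigr)\log\fp\Bigr)=O(\log\log L).
\]
Markov's inequality gives (ii).

For $d>1$, apply induction to the coefficients of the $f_i$ as polynomials in $t_d$. In case (ii) these have no common factor, so their values typically have gcd at most $L^{\delta/2}$. The ideal of the $f_i$ also contains a nonzero polynomial of bounded degree in $t_1,\ldots,t_{d-1}$, which vanishes with probability $O(1/S)$. So the specialized $f_i$ are typically coprime in $\Q[t_d]$. Divide them by their joint content and use the case $d=1$.
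\end{proof}

\subsection{Growth of a Lagrangian subspace}
Put $X_j=(y(j),z(j))\in E=\Q^{2n}$, with symplectic form $\omega(X,X')=y\cdot z'-z\cdot y'$. Without the source, (\ref{rec}) is a composition of symplectic shears. Let $\Lambda_j\subset E$ consist of the values $X_j$ of the source-free solutions on levels above $j$ with $z=0$ at infinity. It is Lagrangian. Its height $\hgt\Lambda_j$ is the norm of its primitive integral Pl\"ucker vector in $\bigwedge^nE$.

\begin{lemma}\label{height}
For fixed $i\ge1$, with probability $1-O(\sqrt\epsilon)$,
\[
\log\hgt\Lambda_i\ge\Bigl(\sum_a\min(\theta_a,\theta'_a)-O(\sqrt\epsilon)\Bigr)(\log L)^2.
\]
\end{lemma}

\begin{proof}
{\em Step 1: merging the decoupled levels.} Let $j_a=\lceil(1+\epsilon)\theta'_a\log L\rceil$. Above this level $(y_a,z_a)$ is a multiple of $(P_{aj},-\sum_{k>j}m_{ak})$. It influences only the $y_b$ with $b\sim a$, which are unconstrained there and do not feed back. So $\Lambda_i$ is unchanged if we replace $\rho_{a,j_a+1}$ by $\sum_{k>j_a}m_{ak}/P_{a,j_a+1}$ and all later $\rho_{aj}$ by $0$. We do this for every $a$.

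Call $(a,j)$ {\em good} if $j>i$ and both $(a,j+1)$ and $(b,j+1)$ are inner for some $b\sim a$. There are $(\sum\min(\theta_a,\theta'_a)-O(\epsilon))\log L$ good indices. Only $O(\epsilon\log L)$ other indices still carry a nonzero potential.

{\em Step 2: the effect of one shear.} We descend from infinity, one shear at a time. The shears of $y$ are unimodular and change the height by bounded factors. The shear $z_a\mapsto z_a-\rho_{aj}y_a$ acts on $\bigwedge^nE$ as $1-\rho_{aj}N_a$. Here $N_a$ is contraction with the functional $y_a$ followed by the exterior product with $(0,e_a)$, and $N_a^2=0$.

A primitive Pl\"ucker vector $\pi$ is thus replaced by
\[
P_{aj}(1-\rho_{aj}N_a)\pi/g_{aj},
\]
where $g_{aj}$ is the gcd of the coordinates of the numerator. Applying the integer matrix $P_{aj}(1+\rho_{aj}N_a)$ shows that $g_{aj}\mid P_{aj}^2$. Since $\rho_{aj}=O(1)$, the height is multiplied by a factor $\asymp L/g_{aj}$. Hence
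\[
\log\hgt\Lambda_i\ge\sum_{\rm good}(\log L-\log g_{aj})-O(\epsilon)(\log L)^2.
\]
By Markov's inequality it suffices to show that $\log g_{aj}$ has mean $O(\epsilon\log L)$ on $\cG$, uniformly over good $(a,j)$.

{\em Step 3: small primes and coincidences.} Shift $(a,j)$, $(b,j)$ and $(b,j+1)$. Then $P_{aj}={\rm const}-2t_{aj}+t_{bj}$. The primes up to $L^\delta$ contribute to the mean of $\log g_{aj}$ at most
\[
2\sum_{\fp\le L^\delta}\Bigl(\frac{\log\fp}{\fp-1}+O\Bigl(\frac{\log L}S\Bigr)\Bigr)=O(\epsilon\log L).
\]
Since $\log g_{aj}=O(\log L)$, it remains to show that a larger prime divides $g_{aj}$ with probability $o(1)$.

Let $Z$ be the product of
\[
m_{aj},\quad m_{a,j+1},\quad m_{b,j+1}+P_{b,j+1},\quad P_{b,j+1}+2P_{a,j+1}
\]
and of all $P_{ck}$ with $j\le k\le j+2$ and $(c,k)\ne(a,j)$. The coefficients of $t_{aj}$ and $t_{bj}$ show that no factor is a multiple of the polynomial $P_{aj}$. By Lemma \ref{gcd}, typically no prime above $L^\delta$ divides both $P_{aj}$ and $Z$.

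{\em Step 4: large primes.} Fix $t_{aj}$, $t_{bj}$ and one of the $O(1/\delta)$ primes $\fp>L^\delta$ dividing $P_{aj}$. We show that $\fp\mid g_{aj}$ and $\fp\nmid Z$ can both hold for at most three classes of $t=t_{b,j+1}$ modulo $\fp$. This will finish the proof.

For such a $t$ we have $N_a\pi\equiv0$. The subspace is Lagrangian and $y_a=\omega(\cdot,(0,e_a))$, so its reduction modulo $\fp$ contains $(0,e_a)$. The other shears at levels $j,j+1,j+2$ are invertible modulo $\fp$, and those of $z$ at level $j$ fix $(0,e_a)$. Hence the source-free solution with $X_j=(0,e_a)$ has $X_{j+2}\in\Lambda_{j+2}$ modulo $\fp$. Note that $\Lambda_{j+2}$ does not depend on $t$.

Write $m_a,m_b,P_a,P_b$ for the values at level $j+1$ and $t=0$. This solution has $y(j+1)=Ce_a$ and
\begin{gather*}
z(j+1)=\zeta=\zeta_0+\frac{2m_a}{P_a+t}\,e_a-\frac{m_b+P_b}{P_b-2t}\,e_b,\\
X_{j+2}=\bigl(C(e_a+\zeta),\ \zeta+R(t)C(e_a+\zeta)\bigr).
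\end{gather*}
The vector $\zeta_0$ is independent of $t$, because $a$ and $b$ have no common neighbor. The matrix $R(t)=R_{j+2}$ depends on $t$ only through the term $-t/P_{b,j+2}$ in its $b$-th entry.

So $G(t)=(P_a+t)(P_b-2t)X_{j+2}$ is a $\fp$-integral polynomial of degree at most $3$. If it lies in $\Lambda_{j+2}$ modulo $\fp$ for four classes, it does so for all classes. At $t'=-P_a$ and $t''=P_b/2$ its values are unit multiples of
\[
(Ce_a,\ e_a+R(t')Ce_a)\quad\text{and}\quad(Ce_b,\ e_b+R(t'')Ce_b).
\]
Their symplectic product is
\[
Ce_a\cdot(R(t'')-R(t'))Ce_b=\frac{P_b+2P_a}{P_{b,j+2}}\not\equiv0\pmod\fp.
\]
This contradicts the isotropy of $\Lambda_{j+2}$.
\end{proof}

\subsection{From the height to the period}
We next show that a bounded window of levels puts the two boundary conditions in general position. The following lemma resembles the Zariski density of transfer matrices on a strip \cite{GM}. Put $k_0=2n^2+1$.

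\begin{lemma}\label{sub}
Let $M(\rho)\in Sp(2n,{\mathbb C})$ be the source-free transfer matrix of (\ref{rec}) across $k_0$ levels with arbitrary complex potential. There is a nonzero integer polynomial $\Theta(\rho)$ such that $M$ is a submersion wherever $\Theta\ne0$.
\end{lemma}

\begin{proof}
It suffices to find one point with surjective differential. The derivative in $\rho_{ak}$ corresponds to the quadratic form $y_a(k)^2$ on the space of solutions. So we must show that the products $y_a(k)y'_a(k)$, for unordered pairs $y,y'$ from a basis of solutions, are independent as functions of $(a,k)$.

Take $\rho_{ak}=\tau^{5^a}$ with $\tau$ large, so that $R_k=R$ is constant. By the minimax principle, $A=R^{1/2}CR^{1/2}$ has eigenvalues $\lambda_a\asymp\tau^{5^a}$. Evaluating the quadratic forms $A$ and $A^{-1}$ on the unit eigenvectors shows that these tend to the $\pm e_a$. So the eigenvectors $v_a$ of $CR$ have independent componentwise squares.

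Their first components are nonzero. Otherwise the eigenvalue equation makes all components vanish in type $A$, and forces $\rho_{n-1,k}=\rho_{nk}$ in type $D$. So all componentwise products $v_av_b$ are nonzero.

A basis of solutions is $v_a\zeta_a^{\pm k}$, where $\zeta_a+\zeta_a^{-1}=2+\lambda_a$ and $\zeta_a\asymp\tau^{5^a}$. The products $\zeta_a^{\pm1}\zeta_b^{\pm1}$ are distinct apart from $\zeta_a\zeta_a^{-1}=1$, and they take $k_0$ values. The Vandermonde determinant now gives the independence.
\end{proof}

\begin{lemma}\label{key}
Let $N_1$ be the least common multiple of the $P_{rj}$ with
\begin{equation}\label{range}
(1+\epsilon)\theta'_r\log L<j<(1-\epsilon)\min(\theta_r,\kappa)\log L,
\end{equation}
or $1$ if there are none. Put $i=1$ if $l>k_0+1$ and $i=k_0+1$ otherwise. Typically
\[
\cP\ge L^{-O(1)}N_1\,\hgt\Lambda_{i+k_0}.
\]
\end{lemma}

\begin{proof}
{\em Step 1: a generic window.} The window $i<k\le i+k_0$ does not contain the source. Its potential is a rational function of $P(i),\ldots,P(i+k_0+1)$, because $Cm(k)$ is the second difference of $P(k)$. Every potential arises in this way, from any solution without zero entries. Shifting all indices at these levels therefore shows that typically $\Theta(\rho)\ne0$.

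We restrict to this event, and now shift only the indices with $i+2\le k\le i+k_0-1$. This fixes $N_1$, the potential outside the window, and $\Lambda=\Lambda_{i+k_0}$. It also fixes the values $X^-,X^+\in E$ of the solution $P$ at levels $i$ and $i+k_0$.

Let $M(t)$ be the transfer matrix across the window, and $\Pi(t)$ the product of the $P_{ak}$ in it. Then $\tilde\Theta(t)=\Pi^{1+\deg\Theta}\Theta(\rho(t))$ is a nonzero integer polynomial of bounded degree and norm $L^{O(1)}$.

Where $\Pi\ne0$, complex $t$ are local coordinates on $\{\rho\mid M(\rho)X^-=X^+\}$. Indeed, the solution starting from $X^-$ recovers $P$, and hence $t$. So on $\tilde\Theta\ne0$, the map $t\mapsto M(t)$ is a submersion to $\{M\in Sp(2n,{\mathbb C})\mid MX^-=X^+\}$. Witt's extension theorem now gives:
\begin{itemize}
\item[$(*)$] If $U$ is isotropic and not orthogonal to $X^-$, then $t\mapsto M(t)U$ is a submersion from $\{\tilde\Theta\ne0\}$ to the isotropic Grassmannian.
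\end{itemize}

{\em Step 2: Cramer's rule.} Let $\eta_a$ be the value at level $i$ of the source-free solution with $y(0)=0$ and $y(1)=e_a$. These vectors span a Lagrangian $Y$ of height $L^{O(1)}$.

If $l\le i$, let $g$ be the value at level $i$ of the solution of (\ref{rec}) with $y(0)=y(1)=0$, and put $b=M(t)g$. If $l>i+k_0$, let $g$ be the value at level $i+k_0$ of the solution vanishing for $j\ge l$, and put $b=-g$.

The solution of the boundary value problem satisfies $\sum_ay_{a1}M\eta_a+b\in\Lambda$. Let $\pi$ be the primitive Pl\"ucker vector of $\Lambda$. Define
\[
f_0=\Pi\,M\eta_1\wedge\cdots\wedge M\eta_n\wedge\pi,
\]
and define $f_a$ by replacing $M\eta_a$ with $b$. Then
\begin{equation}\label{cramer}
y_{a1}f_0(t)=-f_a(t)\qquad(1\le a\le n).
\end{equation}
Each shear acts on an exterior power linearly in its potential. So the $f_a$ are polynomials in $t$ of bounded degree. There are $O(\log L)$ levels, so after clearing denominators their norms are $\exp O((\log L)^2)$.

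{\em Step 3: common factors.} At a common zero of $f_0,\ldots,f_n$ with $\tilde\Theta\ne0$, we have $MY\cap\Lambda\cap b^\perp\ne0$. This says that $M(t)U\cap U'\ne0$, where
\[
(U,U')=(Y\cap g^\perp,\Lambda)\ \text{ if }l\le i,\qquad (U,U')=(Y,\Lambda\cap g^\perp)\ \text{ if }l>i+k_0.
\]
We check that $\dim U+\dim U'=2n-1$ and that $U$ is not orthogonal to $X^-$.

For a source-free solution put $w=C^{-1}y$. Its symplectic product with a solution of (\ref{rec}) jumps by $-w_r(l)$ at level $l$ and is otherwise constant. In particular $\omega(\cdot,X^-)=-Lw_1(1)$ on $Y$, which is a nonzero functional.

If $l>i+k_0$, then $X^+\in\Lambda$ and $\omega(X^+,g)=(C^{-1}P(l))_r>0$. This settles that case.

If $l\le i$, we need the functionals $w_1(1)$ and $w_r(l)$ on $Y$ to be independent. For $l=1$ this holds because $r\ne1$. For $l\ge2$, write $w(l)=A_lw(1)$ by means of
\[
w(j+1)-2w(j)+w(j-1)=R_jCw(j).
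\]
After conjugation by signs alternating along the Dynkin diagram, all $R_jC$ are nonnegative. Then $A_l\ge2I+R_1C$ entrywise. Since $n\ge2$ and $\rho_{r1}>0$, row $r$ of $A_l$ has at least two nonzero entries. This gives the independence.

An isotropic $k$-plane contains a given line on a locus of codimension $2n-k$. So the isotropic subspaces of dimension $\dim U$ that meet $U'$ have codimension at least $2n-\dim U-(\dim U'-1)=2$.

Let $\phi\in\Z[t]$ be the primitive greatest common divisor of $f_0,\ldots,f_n$. By $(*)$, each of its irreducible factors divides $\tilde\Theta$. The degrees are bounded, so $\|\phi\|\le L^{O(1)}$.

{\em Step 4: the size of $f_0$.} The Pl\"ucker vectors of the Lagrangians span an irreducible $Sp(2n)$-module $\mathcal S$. By $(*)$ for $U=Y$, the kernel of the linear map $\pi\mapsto f_0$ on $\mathcal S$ consists of the vectors annihilated by the exterior product with every Lagrangian. This is a proper submodule, hence zero.

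Up to a scalar, this map is an integer matrix of bounded size with entries $L^{O(1)}$. By Cramer's rule it has a left inverse on $\mathcal S$ of the same kind. Since $\pi$ is primitive, the primitive part of $f_0$ has norm at least $L^{-O(1)}\hgt\Lambda$.

Rescale the $f_a/\phi$ to integer polynomials $\tilde f_a$ without a common factor. Let $f$ be the primitive part of $\tilde f_0$. By Step 3, $\|f\|\ge L^{-O(1)}\hgt\Lambda$.

{\em Step 5: specialization.} By Lemma \ref{gcd}, typically $\phi(t)\ne0$, $|f(t)|\ge L^{-O(1)}\hgt\Lambda$, and both $D=\gcd(\tilde f_0(t),\ldots,\tilde f_n(t))$ and $\gcd(f(t),N_1)$ are at most $L^\delta$. Since $\cP y(1)$ is integral, (\ref{cramer}) gives $f(t)\mid D\cP$.

For $j$ in (\ref{range}), the Wronskian of $y$ and $P$ in (\ref{dec}) gives
\[
x_{r,j+1}-x_{rj}=\frac{P_{rl}}{P_{rj}P_{r,j+1}}.
\]
Hence $N_1\mid P_{rl}\cP$. The least common multiple of $f(t)$ and $N_1$ thus divides $DP_{rl}\cP$, which proves the lemma.
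\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:3}]
With $j$ and $k$ in the range (\ref{range}),
\[
\log N_1\ge\sum_j\Bigl(\log P_{rj}-\log\gcd\Bigl(P_{rj},\prod_{k\ne j}P_{rk}\Bigr)\Bigr).
\]
Shifting $(r,j)$ changes $P_{rj}$ by $-2t$ and fixes the product. By Lemma \ref{gcd}, applied after removing a possible common factor $2$, each $\log\gcd$ has mean $O(\epsilon\log L)$ on $\cG$. So with probability $1-O(\sqrt\epsilon)$,
\[
\log N_1\ge\bigl(\max(0,\min(\theta_r,\kappa)-\theta'_r)-O(\sqrt\epsilon)\bigr)(\log L)^2.
\]
The maximum equals $\min(\theta_r,\theta''_r)-\min(\theta_r,\theta'_r)$. Lemmas \ref{height} and \ref{key} therefore give, with probability $1-O(\sqrt\epsilon)$,
\[
\log\cP\ge\Bigl(\sum_a\min(\theta_a,\theta''_a)-O(\sqrt\epsilon)\Bigr)(\log L)^2.
\]
Combine this with (\ref{upper}), and let $L\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Summary}

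Section \ref{sec:3} proves the divisibility asserted in Conjecture 1 of \cite{KT1} and extends it to all non-exceptional types. For $T_\infty$ it holds on every highest path. Section \ref{sec:4} gives the exact period and the orbit formula of Conjecture 2 of \cite{KT1} for regular configurations in the same generality. Sections \ref{sec:5} and \ref{sec:6} show that, for $A^{(1)}_n$ $(n\ge2)$ and $D^{(1)}_n$, the period typically equals the Bethe ansatz value and obeys (\ref{law}). We have not treated Conjecture 2 for non-regular configurations, nor the typical period in the other types or when the mean weight lies on a wall of the Weyl chamber.

\end{document}
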